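\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Unpaired leading trajectory and the form of chiral symmetry
restoration in meson spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Excited light mesons form clusters in which the low spins are parity doubled
while the state on the leading Regge trajectory is not. Such clusters are
analyzed with the Adler-Weisberger and spin-flip superconvergence sum rules in
the chiral and large-$N_c$ limits. It is proved that a cluster which saturates
these sum rules, as chiral symmetry restoration requires, must contain a whole
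hydrogen-like multiplet. If it contains nothing else, the axial charge between
all its parity partners vanishes, whereas the Wigner-Weyl realization needs
this charge to be one. Both results follow from an index formula. They survive
approximate saturation, with explicit bounds independent of the excitation
number, and therefore apply to asymptotic restoration as well.
\end{abstract}

\noindent
Pacs: 11.30.Rd, 11.55.Hx, 14.40.Be \\
Keywords: parity doubling, chiral symmetry restoration, sum rules

\section{Introduction}

Whether the parity doubling of highly excited hadrons means Chiral Symmetry
Restoration (CSR) has been disputed for more than two decades (for reviews
see~\cite{gloz,afrev}). In the meson sector much of the evidence comes from the
Crystal Barrel data~\cite{bugg}. Afonin~\cite{af} compared these data with the
dual model of Ademollo, Veneziano and Weinberg~\cite{avw} and found that
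mesons of different spin and parity gather in clusters of nearly equal
(mass)$^2$. He interpreted this as a return to the Wigner-Weyl (WW)
realization, to be completed near 2.5~GeV. Two features stayed outside this
interpretation. The leading trajectory has no parity partners, and the
degeneracy of different spins seemed to need an unrelated symmetry.

Later the clusters were described by the hydrogen-like law
$M^2\sim n+L$~\cite{afL,afH,kz,sv}, which is still being tested by
fits~\cite{fits}. Jaffe, Pirjol and Scardicchio~\cite{jps} showed that CSR
requires the pion couplings to be suppressed. Glozman and Nefediev~\cite{gn}
showed that quark-antiquark states of definite $L$ are incompatible with the
chiral basis. Shifman and Vainshtein~\cite{sv} argued against the WW
realization from the linearity of trajectories and a quasiclassical string
picture. They considered it unlikely that degenerate daughter states are true
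chiral partners, but noted that a rearrangement of the axial couplings at high
excitation remained logically possible. To our knowledge, these couplings have
not been determined from the spectrum without a model of the meson.

A suitable tool is Weinberg's algebraic form of the chiral sum
rules~\cite{w1,w2,w3}, whose relevance to CSR was pointed out in~\cite{afcom}.
The closest earlier result is Lemma~2 of~\cite{w3}: degenerate states {\it of
the same parity} which saturate the sum rules form multiplets of
$SU(4)\times O(3)$. With both parities present the algebra is
larger~\cite{w1} and admits the WW solution too. This is the case needed for
the meson clusters.

Here we prove that the spins and parities in a cluster decide between these
solutions, even if the saturation is only approximate. For the pattern of
doubling seen in the data, CSR implies the hydrogen-like content of a cluster.
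For this content it also implies that none of the parity doublets is a chiral
multiplet. Thus the two features left aside in~\cite{af} are tied together by
chiral symmetry itself, while the WW interpretation has to be changed.

Section~2 contains the statements and their proofs. They are compared with the
data in Section~3. Their meaning and limits are considered in Section~4, and
we conclude in Section~5.

\section{Sum rule analysis}

We must first say what restoration means when the pion is still present. We
work with two massless flavours at large $N_c$, where mesons are narrow. The
amplitude for $\alpha\to\beta+\pi_a$ along a unit vector $\n$ is
$(m_\alpha^2-m_\beta^2)[X_a(\n)]_{\beta\alpha}/f_\pi$. The Hermitian matrices
$X_a$ conserve helicity and obey (see~\cite{w1,w2} and Eqs.~(17), (19)
of~\cite{w3})
\begin{align}
&[X_a,X_b]=[T_a,T_b], \label{aw}\\
&[X_a,[X_b,m\,\e\cdot\J]]\propto\delta_{ab},\qquad \e\perp\n. \label{sf}
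\end{align}
Here $T_a$, $\J$ and $m$ are the isospin, spin and mass matrices.
Eq.~\eqref{aw} collects the Adler-Weisberger sum rules and needs the isovector
Regge intercept to be below one. Eq.~\eqref{sf} is the spin-flip
superconvergence relation and needs the isotensor intercept to be below zero.

By a cluster we mean a finite set of massive mesons, each with its isoscalar
and isovector members. We call it {\it closed} if it is degenerate and $X_a$
does not connect it with other states. A WW multiplet is closed, and this is
the decoupling of pions required for CSR in~\cite{jps,sv}. We keep this
requirement but do not prescribe which states are connected inside the
cluster.

At large $N_c$ the pion is attached to one of the two flavour lines, so
\be
X_a=t_a\,\chi(\n)+\bar t_a\,\bar\chi(\n),\qquad T_a=t_a-\bar t_a .
\label{fl}
\ee
The matrices $t_a=\tau_a/2$ and $\bar t_a=\tau_a^T/2$ act on the quark and
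antiquark flavour indices. The Hermitian matrices $\chi$ and $\bar\chi=C\chi C$
act on the remaining quantum numbers, and from now on we count states without
flavour. Between degenerate states the amplitude is linear in the vanishing
pion four-momentum. Hence, within the cluster,
\be
\chi(\n)=Q+\n\cdot\A,\qquad \bar\chi(\n)=\bar Q+\n\cdot\bar\A ,
\label{sp}
\ee
where $Q$ is a rotational scalar which reverses parity and $\A$ is a vector
which preserves it. The matrix $Q$ is the axial charge between parity
partners. The WW realization is the case $Q^2=\bar Q^2=1$, $\A=\bar\A=0$.

Consider a closed cluster. Inserting~\eqref{fl} into~\eqref{aw} and comparing
the independent flavour structures gives $\chi^2=\bar\chi^2=1$ and
$[\chi(\n),\bar\chi(\n)]=0$. Since $t_at_b$ and $\bar t_a\bar t_b$ have no
isotensor part, the isotensor part of~\eqref{sf} is
\[
[\chi(\n),\e'\cdot\bar\A]+[\bar\chi(\n),\e'\cdot\A]=0,\qquad \e'=\n\times\e .
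\]
The derivative of $[\chi(\n),\bar\chi(\n)]=0$ along $\e'$ contains the same two
terms with the opposite relative sign, so each of them vanishes. Separating the
parts even and odd in $\n$, and using $[\chi(\n),\bar\chi(\n)]=0$ once more, we
get
\be
[Q,\bar A_i]=[A_i,\bar Q]=0,\qquad [A_i,\bar A_j]=-\delta_{ij}K,\qquad
K\equiv[Q,\bar Q].
\label{comm}
\ee
The sum rules of a closed cluster are therefore
\be
\chi(\n)^2=\bar\chi(\n)^2=1,\qquad
[\chi(\n),\bar\chi(\n')]=(1-\n\cdot\n')K
\label{alg}
\ee
for all $\n,\n'$. In particular $Q^2+\A^2/3=1$, so $Q^2$ is the share of the
Adler-Weisberger sum rule carried by parity partners.

For an arbitrary cluster we define $Q$ and $\A$ as the monopole and dipole
parts of the couplings inside it, and we let $\chi,\bar\chi$ denote the
expressions~\eqref{sp}. The {\it defect} $\eps$ is the largest operator norm of
the difference between the two sides of any relation in~\eqref{alg}. It comes
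from the mass splittings and from terms of the sum rules which are bilinear in
the couplings to outside states. By complete restoration we mean $\eps=0$, and
by asymptotic restoration we mean $\eps\to0$ along the sequence of clusters.
Everything below follows from this definition of $\eps$ and from the behavior
of $Q$ and $\A$ under rotations, $P$ and $C$.

Let $d_J$ be the number of spin-$J$ mesons of natural parity, $P=(-1)^J$, minus
the number of those of unnatural parity. Parity doubling at spin $J$ means
$d_J=0$. On the states with $J_3=0$ the naturality is the eigenvalue of
$Pe^{i\pi J_2}$, which anticommutes with $Q+A_3$ (this is the selection rule
of~\cite{w1}). If the two eigenspaces differ in dimension, $Q+A_3$ has a zero
mode. Thus
\be
\sum_J d_J\neq0\quad\Longrightarrow\quad\eps\geqslant1 .
\label{first}
\ee
Finer information is contained in the integers
\be
r_L=\sum_{J>L}(J-L)\,d_J,\qquad L=0,1,2,\dots
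\label{index}
\ee
We call a {\it supermultiplet} a set of states of one parity with the spins
contained in $\frac12\otimes\frac12\otimes L$. It is {\it normal} if this
parity is $(-1)^{L+1}$.

\medskip\noindent
{\bf Theorem 1.} {\it A cluster with $\eps=0$ splits into two parts which are
not connected by the pion couplings. One consists of parity doublets. The other
consists of supermultiplets and has $Q=\bar Q=0$. In the latter part, the
number of normal supermultiplets with given $L$ minus the number of those with
the opposite parity equals $r_L$.}
\medskip

{\it Proof.} The first relation in~\eqref{alg} gives $\{Q,A_i\}=0$ and
$\{A_i,A_j\}=2\delta_{ij}(1-Q^2)$. Hence $Q^2$ commutes with $\A$. Writing
$Q^2=1-A_j^2$ with $j\neq i$ and using~\eqref{comm}, we see that it also
commutes with $\bar A_i$ and $\bar Q$. The same holds for $\bar Q^2$, so the
joint eigenspaces of $Q^2$ and $\bar Q^2$ can be treated separately. If one of
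the two eigenvalues is nonzero, an invertible scalar operator reverses parity.
Such an eigenspace consists of parity doublets and does not contribute
to $d_J$.

On the remaining eigenspace $Q=\bar Q=K=0$, and we are in the situation of
Weinberg's lemma. The scalar $\omega=-iA_1A_2A_3$ commutes with $\A$ and
$\bar\A$ and has $\omega^2=1$. Therefore $\sigma_i=\omega A_i$ and
$\bar\sigma_i=\bar\omega\bar A_i$ are two commuting sets of Pauli matrices,
both commuting with $P$. The operators $L_i=J_i-(\sigma_i+\bar\sigma_i)/2$
commute with them and form an angular momentum. This decomposes the eigenspace
into supermultiplets. A normal one with orbital momentum $L'\geqslant1$
contributes $(1,-2,1)$ to $(d_{L'+1},d_{L'},d_{L'-1})$. For $L'=0$ it
contributes $(1,-1)$ to $(d_1,d_0)$. In both cases it adds $\delta_{LL'}$
to~\eqref{index}, and the opposite parity gives the opposite sign.
\hfill$\square$
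\medskip

This theorem alone does not settle the asymptotic case. The number of spins in
a cluster grows with its mass, and small errors could conceivably add up from
spin to spin. The next theorem shows that they do not. We call a cluster
{\it non-exotic} if all its natural-parity states have $C=P$. The operator $K$
conserves spin and parity and reverses $C$, so in such a cluster it annihilates
all natural-parity states.

\medskip\noindent
{\bf Theorem 2.} {\it Let a non-exotic cluster of any size have $\eps<1/12$ and
$r_L>0$. Then it has $r_L$ independent natural-parity states of spin $L+1$ such
that $\langle Q^2+\bar Q^2\rangle\leqslant6\eps$ in every normalized
combination of them. The WW value is $2$.}
\medskip

{\it Proof.} Put $B=(A_1+iA_2)/2$ and $W=Q^2+B^\dagger B$, and define
$\bar B,\bar W$ likewise. For $\n=(\cos\varphi,-\sin\varphi,0)$ we have
$\chi=Q+Be^{i\varphi}+B^\dagger e^{-i\varphi}$. Taking Fourier coefficients
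in~\eqref{alg} shows that each of
\be
E\equiv W+BB^\dagger-1,\qquad \{Q,B\},\qquad [Q,\bar B],\qquad
[B,\bar B^\dagger]+\tfrac12K
\label{small}
\ee
has norm at most $\eps$. The operators $Q$, $A_3$ and $B$ are averages of
$\chi(\n)$ with weights of unit modulus, so their norms are at most
$\sqrt{1+\eps}$. The same bounds hold for the $C$-conjugate operators.
Rotational covariance gives
\be
[J_3,B]=B,\qquad [J_+,B]=0,\qquad [J_+,B^\dagger]=A_3 .
\label{cov}
\ee

Let $\mathcal M_J$ be the space of vectors with $J_3=J$ annihilated by $J_+$.
It has one basis vector for each spin-$J$ meson. Let $\Pi$ be the orthogonal
projector on the sum of all $\mathcal M_J$. The operator $\eta=P(-1)^{J_3}$
equals the naturality on $\mathcal M_J$. It commutes with $\Pi$ and
anticommutes with $Q,\bar Q,B,\bar B$. If a vector $z$ has $J_3=w\geqslant0$,
then
\be
\|(1-\Pi)z\|^2\leqslant\frac{\|J_+z\|^2}{2(w+1)},
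\label{hw}
\ee
because $J_-J_+=(J-w)(J+w+1)\geqslant2(w+1)$ on its components with $J>w$.

We now represent $r_L$ as an index. The construction is adapted from Toeplitz
operators on the quarter-plane~\cite{dh} and their use for corner
states~\cite{hay}. Introduce auxiliary orthonormal vectors $|j,k\rangle$ with
$j,k=0,1,\dots$ and the shifts $x|j,k\rangle=|j+1,k\rangle$,
$y|j,k\rangle=|j,k+1\rangle$. Then $x^\dagger x=y^\dagger y=1$, while
$p=1-xx^\dagger$ and $\bar p=1-yy^\dagger$ project on $j=0$ and $k=0$. Define
\begin{gather*}
D=Q+Bx+B^\dagger x^\dagger,\qquad
\bar D=\bar Q+\bar By+\bar B^\dagger y^\dagger,\\
\mathcal V=\bigoplus_{j,k}\mathcal M_{L+1+j+k}\otimes|j,k\rangle .
\end{gather*}
Both $D$ and $\bar D$ conserve $J_3-j-k$. Hence $\Pi(D+i\bar D)$ maps the
finite-dimensional space $\mathcal V$ into itself, reversing $\eta$. A space
$\mathcal M_J$ with $J>L$ occurs $J-L$ times in $\mathcal V$, so the dimensions
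of the parts with $\eta=+1$ and $\eta=-1$ differ by $r_L$. There are therefore
at least $r_L$ independent solutions of
\be
\Pi(D+i\bar D)\psi=0,\qquad \psi\in\mathcal V,\qquad \eta\psi=\psi .
\label{zero}
\ee

Take any solution with $\|\psi\|=1$ and put $\phi=(D+i\bar D)\psi$ and
\[
\mu=\|x^\dagger\psi\|^2+\|y^\dagger\psi\|^2
=\langle2-p-\bar p\rangle\leqslant2,
\]
where averages are taken in $\psi$. By~\eqref{cov},
$J_+\phi=(A_3x^\dagger+i\bar A_3y^\dagger)\psi$. All components of $\phi$ have
$J_3\geqslant1$, and $\Pi\phi=0$. Then~\eqref{hw} gives
\be
\|\phi\|^2\leqslant\tfrac14\|J_+\phi\|^2\leqslant\tfrac12(1+\eps)\mu
\leqslant\tfrac12\mu+\eps .
\label{up}
\ee

For a lower bound we use
$\|\phi\|^2=\langle D^2+\bar D^2+i[D,\bar D]\rangle$. Identify $|j,k\rangle$
with $e^{i(j\varphi+k\varphi')}$, and let $\mathcal T[f]$ be multiplication by
a matrix function $f(\varphi,\varphi')$ followed by projection on
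$j,k\geqslant0$. Clearly $\|\mathcal T[f]\|\leqslant\max\|f\|$. Direct
multiplication gives
\begin{gather*}
D^2=\mathcal T[\chi^2]-BB^\dagger p=(1-p)+Wp+\mathcal T[\chi^2-1]-Ep,\\
[D,\bar D]=\mathcal T\big[\,[\chi(\varphi),\bar\chi(\varphi')]\,\big].
\end{gather*}
The last two terms in $D^2$ have norm at most $\eps$ each, and similarly for
$\bar D^2$. The commutator differs from
$\mathcal T[1-\cos(\varphi-\varphi')]\,K$ by at most $\eps$ in norm. Moreover
$K\psi=0$, since $\psi$ is made of natural-parity states. Thus
\be
\|\phi\|^2\geqslant\mu+\langle Wp+\bar W\bar p\rangle-5\eps .
\label{low}
\ee

Let $v\in\mathcal M_{L+1}$ be the component of $\psi$ at $j=k=0$. We have
$\mu\geqslant1-\|v\|^2$ and $W,\bar W\geqslant0$. Eqs.~\eqref{up}
and~\eqref{low} then give
\[
\tfrac12\left(1-\|v\|^2\right)+\langle v|W+\bar W|v\rangle\leqslant6\eps .
\]
For $\eps<1/12$ this implies $v\neq0$ and
\be
\langle v|W+\bar W|v\rangle\leqslant6\eps\|v\|^2 .
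\label{top}
\ee
The linear map $\psi\mapsto v$ is thus injective on the solutions
of~\eqref{zero}, and its image has dimension at least $r_L$. Since
$W\geqslant Q^2$ and $\bar W\geqslant\bar Q^2$, the theorem follows.
\hfill$\square$
\medskip

We can now treat the clusters of interest. The {\it hydrogen-like multiplet} of
level $N$ is the set of $J^P$ values in the normal supermultiplets
$L=0,1,\dots,N$, each taken once.

\medskip\noindent
{\bf Theorem 3.} {\it Let the highest spin $N+1$ of a non-exotic cluster be
carried by a single meson of natural parity, and let $d_J=0$ for $J<N$. Then,
for every $N$:

(a) If $\eps<1$, then $d_N=-1$.

(b) If $\eps<1/12$, then each spin $1,\dots,N+1$ has a state with
$\langle Q^2+\bar Q^2\rangle\leqslant6\eps$.

(c) If $\eps<1/17$, the cluster contains the hydrogen-like multiplet of level
$N$, and the other states form parity doublets.

(d) If the cluster is exactly this multiplet, then on all its states}
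\be
Q^2\leqslant50\,\eps,\qquad \bar Q^2\leqslant50\,\eps .
\label{main}
\ee

{\it Proof.} Part (a) follows from~\eqref{first}. It gives
$r_L=(N+1-L)-(N-L)=1$ for $0\leqslant L\leqslant N$, and (b) follows from
Theorem~2.

For (c), fix such an $L$ and a unit vector $v\in\mathcal M_{L+1}$ of natural
parity obeying~\eqref{top}. Put
\[
z=(\alpha B^\dagger+\beta\bar B^\dagger)v,\qquad u=\Pi z,\qquad
|\alpha|^2+|\beta|^2=1,
\]
with $\beta=0$ if $L=0$. Then $u$ lies in the unnatural part of $\mathcal M_L$.
Let $h=\langle v|W|v\rangle$ and $\bar h=\langle v|\bar W|v\rangle$.
From~\eqref{small} and $Kv=0$,
\[
\langle v|BB^\dagger|v\rangle\geqslant1-\eps-h,\qquad
|\langle v|B\bar B^\dagger|v\rangle|\leqslant\|Bv\|\,\|\bar Bv\|+\eps
\leqslant\sqrt{h\bar h}+\eps,
\]
and similarly for $\bar B\bar B^\dagger$. Therefore
\[
\|z\|^2\geqslant1-2\eps-\big(|\alpha|\sqrt h+|\beta|\sqrt{\bar h}\big)^2
\geqslant1-2\eps-h-\bar h\geqslant1-8\eps .
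\]
Next, $J_+z=(\alpha A_3+\beta\bar A_3)v$. Its squared norm is at most
$2(1+\eps)$, and at most $1+\eps$ when $\beta=0$. For every $L$,
Eq.~\eqref{hw} then gives $\|z-u\|^2\leqslant(1+\eps)/2$, so that
\be
\|u\|^2\geqslant\tfrac12(1-17\eps).
\label{gram}
\ee
For $\eps<1/17$ the linear map $(\alpha,\beta)\mapsto u$ is injective. Hence
the cluster has at least two unnatural states of each spin $1,\dots,N$ and at
least one of spin $0$. These are the multiplicities of the hydrogen-like
multiplet, which also has the same $d_J$ as the cluster. This proves (c).

In (d), the case $\eps>1/49$ follows from $Q^2\leqslant1+\eps$. Let
$\eps\leqslant1/49$. By counting dimensions, every unnatural vector of
$\mathcal M_L$ is now a multiple of some $u$. We have $Qu=\Pi Qz$ and
\[
Qz=(-\alpha B^\dagger+\beta\bar B^\dagger)Qv+\alpha\{Q,B^\dagger\}v
+\beta[Q,\bar B^\dagger]v .
\]
Using $\|Qv\|^2\leqslant6\eps$ together with~\eqref{small} and~\eqref{gram},
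\[
\frac{\|Qu\|^2}{\|u\|^2}\leqslant
\frac{4\eps\big(\sqrt{6(1+\eps)}+\sqrt\eps\big)^2}{1-17\eps}
\leqslant\frac{(\sqrt{300}+1)^2}{8}\,\eps\leqslant50\,\eps .
\]
The Hermitian scalar $Q$ only connects natural with unnatural states of equal
spin. Its norm therefore equals its norm on the unnatural states, which we have
just bounded. Finally, $\bar Q=CQC$.
\hfill$\square$

\section{Phenomenological analysis}

The states plotted in~\cite{af} give, in each cluster, one natural-parity meson
for every $J=0,\dots,N+1$ and one unnatural-parity meson for every
$J=0,\dots,N$. This set has $\sum d_J=1$. By~\eqref{first} it cannot be closed,
however small its mass splittings become. Theorem~3 says what has to be added:
a second unnatural state at spin $N$, and a second parity doublet at each spin
$1,\dots,N-1$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|ll|r}
$J$ & natural parity & unnatural parity & $d_J$\\ \hline
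\multicolumn{4}{c}{$N=3$, near 2.0 GeV}\\ \hline
4 & $a_4(2005)$ & none & $1$\\
3 & $\rho_3(1982)$ & $a_3(2031)$, $b_3(2032)$ & $-1$\\
2 & $a_2(1950)$, $a_2(2030)$ & $\pi_2(2005)$, $\rho_2(1940)$ & $0$\\
1 & $\rho(1900)$, $\rho(2000)$ & $a_1(1930)$, $b_1(1960)$ & $0$\\
0 & $a_0(2025)$ & $\pi(2070)$ & $0$\\ \hline
\multicolumn{4}{c}{$N=4$, near 2.3 GeV}\\ \hline
5 & $\rho_5(2300)$ & none & $1$\\
4 & $a_4(2255)$ & $\pi_4(2250)$, $\rho_4(2230)$ & $-1$\\
3 & $\rho_3(2260)$, $\rho_3(2300)$ & $a_3(2275)$, $b_3(2245)$ & $0$\\
2 & $a_2(2175)$, $a_2(2255)$ & $\pi_2(2245)$, $\rho_2(2225)$ & $0$\\
1 & $\rho(2150)$, $\rho(2265)$ & $a_1(2270)$, $b_1(2240)$ & $0$\\
0 & $f_0(2337)$ & $\pi(2360)$ & $0$
\end{tabular}
\caption{Isovector members of the two highest known clusters, from the
compilation~\cite{afL}, which is based mainly on~\cite{bugg}. The isoscalar
$f_0(2337)$ stands for the unobserved $a_0$. Many entries still need
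confirmation.}
\end{table}

Table~1 shows that the reported spectrum has just this content. In particular,
$\rho(1900)$ and $\rho(2150)$, which had no place in the plot of~\cite{af}, fill
required positions, and $d_N=-1$ holds in both clusters. These states were
known before and were classified by $n+L$ in~\cite{afL}. What is new is that no
smaller cluster with this pattern of doubling can be closed.

Since the content in Table~1 is minimal, Eq.~\eqref{main} applies. Thus, {\it
the closer such a cluster comes to restoration, the smaller the axial charge
between its parity partners must be}. At $\eps=0$ the couplings are fixed up to
one sign for each $L$, common to $\chi$ and $\bar\chi$ by charge conjugation:
\[
\chi(\n)=\pm\,\n\cdot\boldsymbol\sigma,\qquad
\bar\chi(\n)=\pm\,\n\cdot\bar{\boldsymbol\sigma}.
\]
These matrices do satisfy~\eqref{alg}, so the hypotheses of Theorem~3 are
algebraically consistent for every $N$. The coupling between parity partners is
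then zero. The coupling between the isoscalar and isovector leading states with
helicity $\lambda$, such as $f_4$ and $a_4$, has modulus $|\lambda|/J$. In the
WW realization the first would saturate the sum rule and the second would
vanish. Both are matrix elements of the axial current which can in principle be
computed on the lattice.

\section{Discussions}

The mechanism behind Theorem~3 is simple at $\eps=0$. The leading state has no
parity partner, so it must saturate its sum rules with states of its own
parity. Its supermultiplet takes two unnatural states of spin $N$ and one
natural state of spin $N-1$. What is left has an unpaired natural state of spin
$N$ and the same pattern of doubling one step lower. The process stops only at
spin zero. Note that $L$ is built here from $\J$ and the pion couplings. No
nonrelativistic quarks are assumed, so the objection that $L$ is not conserved
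in a relativistic system~\cite{gl09} does not apply.

The spin-flip relation is essential. Take the hydrogen-like multiplet with
$N\geqslant1$. Regard the leading state and the spin-$N$ state with the same $P$
and $C$ as $\frac12\otimes(N+\frac12)$, and put
$\chi=\bar\chi=\n\cdot\boldsymbol\sigma$ on them. The other states can be
arranged in parity doublets. Let $Q$ exchange the members of each doublet, with
$\bar Q=CQC=\pm Q$ and $\A=\bar\A=0$. All Adler-Weisberger sum rules hold, and
all but two mesons are in the WW realization. On those two, however,
$[\chi(\n),\bar\chi(\n')]=2i(\n\times\n')\cdot\boldsymbol\sigma$, so $\eps=2$.
Our conclusion thus cannot be reached from the chiral algebra~\eqref{aw} alone.

The same results restrict the possibility left open in~\cite{sv}, where the
axial couplings pass through a transition domain to their WW values far from
the leading trajectory. One might expect a transition spread over many spins to
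cost a defect which vanishes as $N\to\infty$. Theorem~3(b) forbids this. If all
natural-parity states of even one spin between $1$ and $N$ have
$\langle Q^2+\bar Q^2\rangle\geqslant1/2$, a quarter of the WW value, then
$\eps\geqslant1/12$ for every $N$. Undiscovered non-exotic parity doublets do
not change this bound, since they do not change $r_L$.

We should also state what has not been shown. First, we have not proved that the
clusters of QCD become closed, nor derived the dependence of their masses on
$N$. The lower clusters are certainly not closed. For example, the decay
$\pi_2(1670)\to f_2(1270)\pi$ has a width of about 145~MeV~\cite{pdg}. The
chiral-limit formula $\Gamma=k^3|X|^2/(2\pi f_\pi^2)$, with $k\approx0.35$~GeV
and $f_\pi=92$~MeV, gives $|X|^2\approx0.18$ on average over helicities. Our
constants, which are not optimized, are therefore mainly of asymptotic use. It
remains possible that low spins form WW multiplets while the cluster as a whole
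keeps a finite defect at all masses.

Second, the pattern of doubling is an experimental input. It has been argued
that the partners of the leading states are hidden in $\bar pp$ annihilation by
the centrifugal barrier~\cite{gl09}. If further states made all $d_J$ vanish,
all $r_L$ would vanish too and the WW solution would be allowed.

Finally, quark masses and $1/N_c$ corrections were neglected. In Theorems~2
and~3 spin-exotic mesons of natural parity are kept outside the cluster, and
the couplings to them count in $\eps$. Theorem~1 needs no such restriction.

\section{Conclusions}

We have shown that the spins and parities in a meson cluster determine how
chiral symmetry can be restored in it. The integers
$r_L=\sum_{J>L}(J-L)d_J$ count supermultiplets with no axial charge to parity
partners, and positive values of $r_L$ force nearly such states under
approximate saturation of the sum rules, for non-exotic clusters of any size. An
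unpaired leading state together with parity doubling at low spins gives $r_L=1$
for all $L\leqslant N$. Restoration then requires the whole hydrogen-like
multiplet, so a multispin-parity cluster appears without postulating a further
symmetry. On this multiplet the axial charge between parity partners obeys
$Q^2\leqslant50\,\eps$. If the observed content persists, a cluster which
becomes closed at 2.5~GeV, at any higher mass, or asymptotically realizes
chiral symmetry through spin-flavour supermultiplets and contains no
Wigner-Weyl multiplet. A search for $4^-$ mesons near 2.0~GeV and $5^+$ mesons
near 2.3~GeV would test the main experimental premise.

\end{document}
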